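\documentclass[10pt]{article}
\usepackage[margin=3.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thmapp}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf The Exact Almost Sure Growth of the Discrete Fourier Transforms of a Stationary Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the discrete Fourier transforms $S_n(\theta)$ of a stationary square-integrable process can grow, almost surely, at a typical frequency.

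The answer is a single integral test. Let $\phi\geq1$ be nondecreasing and let $E_0$ be the conditional expectation given the past. If $\sum_k\|E_0X_k\|_2^2/(k\phi(k))$ converges then, at almost every frequency, $S_n(\theta)$ is a martingale up to an almost sure error $o(\sqrt{n\phi(n)})$. Every rate of decay that makes this series diverge is obeyed by a sequence of pairwise independent random signs, a causal function of i.i.d.\ variables, for which $S_n(\theta)/\sqrt{n\phi(n)}$ and its conditional expectation are almost surely unbounded at every frequency.

Three problems are settled as special cases. The law of the iterated logarithm for the periodogram is false for regular processes, and we find the exact rate under which it holds. Wu's condition $\sum_k\|E_0X_k\|_2^2/k<\infty$ is the exact threshold for the quenched limit theorems without random centering, which answers a question of Barrera. Finally, the almost sure bound given by Carleson's theorem cannot be improved, even for a generic bounded observable of any aperiodic ergodic system.

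The main tool is a recursive construction of covariance matrices in which the same variance produces essentially disjoint large values at a positive proportion of all dyadic scales.
\end{abstract}

\textit{MSC2020 subject classification:} 60F15, 60F17, 60G10, 37A50, 42A61.

\section{Introduction}

A theorem of Peligrad and Wu \cite{PW} says that the discrete Fourier transforms
\[
S_n(\theta)=\sum_{k=0}^{n-1}X_ke^{ik\theta}
\]
of a stationary ergodic process in $L^2$ satisfy the central limit theorem at almost every frequency as soon as the process is \emph{regular}, meaning that $\|E_0X_k\|\to0$. Wu \cite{Wu} had obtained this earlier under the condition
\begin{equation}\label{wu}
\sum_{k\geq1}\frac{\|E_0X_k\|^2}{k}<\infty .
\end{equation}
The speed at which the process forgets its past is therefore irrelevant for the central limit theorem. See \cite{CC} and \cite{Bj} for extensions of this fact.

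The almost sure theory has not reached the same generality. Cuny, Merlev\`ede and Peligrad \cite{CMP} proved the law of the iterated logarithm for the periodogram $|S_n(\theta)|^2/n$, at almost every frequency, assuming that
\begin{equation}\label{beta}
\sum_{k\geq2}(\log k)^\beta\,\frac{\|E_0X_k\|^2}{k}<\infty
\end{equation}
with $\beta=1$. Barrera and Peligrad \cite{BP} proved a quenched central limit theorem for $S_n(\theta)-E_0S_n(\theta)$, and removed the random centering under a condition implied by (\ref{wu}). Regularity is not enough to remove it \cite{Bex}. In \cite{B}, Barrera obtained the quenched invariance principle without centering under (\ref{beta}) with $\beta>1$. He asked (\cite{B}, Section 5.2) whether it can fail for some $0\leq\beta\leq1$ and, if it cannot, where between (\ref{wu}) and regularity it breaks down. With no assumption of weak dependence, Carleson's theorem gives $|S_n(\theta)|^2=o(n\phi(n))$ whenever $\sum_n1/(n\phi(n))<\infty$, which is far from an iterated logarithm.

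We will show that all these questions are decided by the series
\[
\sum_{k\geq1}\frac{\|E_0X_k\|^2}{k\,\phi(k)}.
\]
Its convergence gives an almost sure martingale approximation with error $o(\sqrt{n\phi(n)})$ (Theorem \ref{pos}). Our main result, Theorem \ref{neg}, is the converse: every rate of decay for which the series diverges admits a counterexample, which takes only the values $\pm1$, has a constant spectral density, and fails at every frequency. The choices $\phi(n)=\log\log n$ and $\phi=1$ give the exact thresholds for the law of the iterated logarithm and for the quenched theorems. Imposing no rate at all, we find that the periodogram of a regular process can exceed $\log n\,\log\log n$ infinitely often. Theorem \ref{gen} shows that this behavior is generic.

Two earlier results point in the same direction. Berkes and Philipp \cite{BePh} showed that the bound from Carleson's theorem is sharp for sums $\sum_{k\leq n}e^{in_k\theta}$ along arbitrary sequences of integers, where each scale can be given its own block of terms. Fedotov and Klopp \cite{FK} proved that a typical quadratic Weyl sum has $|S_n|^2/n>(\log n)^{1/3}$ infinitely often, and that the exponent $1/3$ is exact. Such a sum is the Fourier transform of a stationary process which is deterministic, hence not regular.

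The difficulty in the stationary case is that there is only a finite amount of variance, and the same variance must be responsible for large values at all scales. We overcome it in Section \ref{fin} by iterating two operations on covariance matrices. The first is a matrix version of the product of blocks used for generalized Morse sequences \cite{Ke}. The second raises the size of the large values at a very small cost in length. The remaining ingredients are classical: the martingale--coboundary decomposition of Gordin \cite{Go}, superposition with random signs as in Stein \cite{St}, and a category argument in the manner of del Junco and Rosenblatt \cite{dJR}.

The paper proceeds as follows. Section \ref{set} fixes the setting. Section \ref{res} contains the approximation lemmas, the main theorems and their consequences. Section \ref{fin} treats the case of finite sequences. Theorem \ref{pos} is proved in Section \ref{prpos}, and Theorems \ref{neg} and \ref{gen} in Section \ref{prneg}. The appendix states the results that we quote.

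\textit{Notation.} We write $\mathbb N^*=\{1,2,\dots\}$ and $[N]=\{0,\dots,N-1\}$. The normalized Lebesgue measure on $[0,2\pi)$ is $\lambda$, and frequencies are understood modulo $2\pi$. The letter $C$ stands for absolute constants. A \emph{gauge} is a nondecreasing function $\phi:\mathbb N^*\to[1,\infty)$, and a \emph{rate} is a nonincreasing sequence $(\rho_k)_{k\geq1}$ of positive numbers. When used as gauges, iterated logarithms are replaced by $1$ for small arguments.

\section{General setting}\label{set}

\subsection{Assumptions}

We adopt the framework of \cite{B}. Let $T$ be an invertible, ergodic, measure-preserving transformation of a standard probability space $(\Omega,\F,\PP)$. We write $TY=Y\circ T$, and $\|\cdot\|$ is the norm of $L^2_\PP$. The set of eigenvalues of $T$ is countable.

Let $\F_0\subset T^{-1}\F_0$ be a countably generated sigma algebra. Put $\F_k=T^{-k}\F_0$, $E_k=E[\,\cdot\,|\F_k]$ and $\mathcal P_k=E_k-E_{k-1}$, so that $T^rE_s=E_{s+r}T^r$. The process is $X_k=T^kX_0$, where $X_0\in L^2_\PP(\F_0)$ may be complex-valued. The sequence $\|E_0X_k\|=\|E_{-k}X_0\|$ is nonincreasing.

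Let $\{\PP_\omega\}$ be the regular conditional probabilities given $\F_0$. A sequence of random elements converges \emph{in the quenched sense} if it converges in distribution under $\PP_\omega$, to a fixed limit, for $\PP$-a.e.\ $\omega$. An event of $\PP$-probability one has $\PP_\omega$-probability one for $\PP$-a.e.\ $\omega$.

\subsection{Martingales in the product space}

Let $\bP=\lambda\times\PP$, with expectation $\bE$. For any random variable $Y$ put $S_n(Y)=S_n(Y,\theta)=\sum_{k<n}e^{ik\theta}T^kY$. For $Y\in L^2_\PP(\F_0)$ define
\[
D(Y)=\sum_{k\geq0}e^{ik\theta}\mathcal P_0T^kY,\qquad
M_n(Y)=\sum_{k<n}e^{ik\theta}T^kD(Y),\qquad R_n(Y)=S_n(Y)-M_n(Y).
\]
The first series converges in $L^2_\bP$, and
\begin{equation}\label{dnorm}
\bE|D(Y)|^2=\sum_{k\geq0}\|\mathcal P_{-k}Y\|^2\leq\|Y\|^2 .
\end{equation}
For almost every $\theta$, $(M_n(Y))_n$ is a square-integrable martingale under $\PP$. When $Y=X_0$ we write $S_n(\theta)$, $M_n(\theta)$ and $D(\theta)$, and we put $\sigma^2(\theta)=E|D(\theta)|^2$. For a regular process, $\sigma^2$ is the spectral density with respect to $\lambda$ \cite{PW}.

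The sample paths, without and with random centering, are
\[
U_n(\theta)(t)=\frac{S_{\lfloor nt\rfloor}(\theta)}{\sqrt n},\qquad
W_n(\theta)(t)=\frac{S_{\lfloor nt\rfloor}(\theta)-E_0S_{\lfloor nt\rfloor}(\theta)}{\sqrt n}.
\]
They are random elements of the Skorohod space $D[[0,\infty),\mathbb C]$. We denote by $B$ a planar Brownian motion with $E|B(1)|^2=1$.

\section{Results and comments}\label{res}

We begin with the result of Barrera and Peligrad (\cite{BP}, Theorem 1).

\begin{thm}\label{bp}
For almost every $\theta$, $(S_n(\theta)-E_0S_n(\theta))/\sqrt n$ converges in the quenched sense to $\sigma(\theta)B(1)$.
\end{thm}

\subsection{Approximation lemmas}

\begin{lemma}\label{max}
For $Y\in L^2_\PP(\F_0)$ and $n\geq1$, $\ \bE\max_{k\leq n}|R_k(Y)|^2\leq Cn\|Y\|^2$.
\end{lemma}

{\bf Proof:} Apply Theorem \ref{ch} to $S_k(Y)$ for fixed $\omega$. Apply Doob's inequality to $M_k(Y)$ for fixed $\theta$, and use (\ref{dnorm}).\qed

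For a variable with finite memory, all the scales beyond the memory can be controlled at once.

\begin{lemma}\label{mem}
Let $Y\in L^2_\PP(\F_0)$ and assume that $E_{-\ell}Y=0$ for some $\ell\geq1$. Then $R_n(Y)=o(\sqrt n)$, $\bP$-a.s., and
\[
\bE\sup_{n\geq\ell}\frac{|R_n(Y)|}{\sqrt n}\leq C\|Y\| .
\]
\end{lemma}

{\bf Proof:} Let $G=\sum_{j\geq0}e^{ij\theta}E_{-1}T^jY$. The terms with $j\geq\ell$ vanish, so that $\bE|G|^2\leq\ell\|Y\|^2$. Since $e^{i\theta}TG=\sum_{j\geq1}e^{ij\theta}E_0T^jY$, we have $Y=D(Y)+G-e^{i\theta}TG$, and therefore
\[
R_n(Y)=G-e^{in\theta}T^nG .
\]
Put $H=\max_{0\leq k<\ell}T^k|G|$. Then $H\leq|G|+\max_{k\leq\ell}|R_k(Y)|$, and Lemma \ref{max} gives $\bE H^2\leq C\ell\|Y\|^2$. If $q\ell\leq n<(q+1)\ell$ then $|R_n(Y)|\leq H+T^{q\ell}H$. Moreover, for every $x>0$,
\[
\sum_{q\geq1}\bP\bigl[T^{q\ell}H>x\sqrt{q\ell}\,\bigr]=\sum_{q\geq1}\bP\bigl[H^2>x^2\ell q\bigr]\leq\frac{\bE H^2}{x^2\ell}\leq\frac{C\|Y\|^2}{x^2}.
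\]
The first claim follows from the Borel--Cantelli lemma. The second follows by integrating $\min\{1,C\|Y\|^2/x^2\}$ over $x>0$.\qed

Below the memory there is no such control. Applying Theorem \ref{ch} at each dyadic scale bounds the probability that $|S_n|^2/n$ exceeds $\Lambda$ for some $n\leq N$ by $C(\log N)/\Lambda$, for a process of variance one. The next proposition, which is the heart of the paper, says that this union bound is attained up to a constant. For a gauge $\psi$ and $J\geq0$, put
\begin{equation}\label{Lj}
L_j=2^{20\cdot2^j},\qquad \Sigma(\psi,J)=\sum_{j=0}^J\frac{2^j}{\psi(L_j)} .
\end{equation}

\begin{prop}\label{model}
For every gauge $\psi$ and every $J\geq0$ there exist $N\leq L_J$ and a random vector $y=(y_j)_{j\in[N]}$ with values in $[-1,1]^N$ such that:
\begin{enumerate}
\item $y$ and $-y$ have the same law, and $Ey_jy_k=0$ for $j\neq k$.
\item For every $\theta$, if $t$ is uniform on $[N]$ and independent of $y$, the event that
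\[
\Bigl|\sum_{k<n}y_{t+k}e^{ik\theta}\Bigr|\geq\frac1{32}\sqrt{n\psi(n)}\quad\mbox{for some }1\leq n\leq N-t
\]
has probability at least $\frac1{800}\bigl(\min\{1,\Sigma(\psi,J)/8\}-\psi(1)^{-1/2}\bigr)$.
\end{enumerate}
\end{prop}

The proof is given in Section \ref{fin}.

\subsection{Main results}

\begin{thm}\label{pos}
Let $\phi$ be a gauge and assume that
\begin{equation}\label{test}
\sum_{k\geq1}\frac{\|E_0X_k\|^2}{k\,\phi(k)}<\infty .
\end{equation}
Then, for almost every $\theta$,
\[
S_n(\theta)-M_n(\theta)=o\bigl(\sqrt{n\phi(n)}\bigr)\quad\mbox{and}\quad E_0S_n(\theta)=o\bigl(\sqrt{n\phi(n)}\bigr),\qquad\PP\mbox{-a.s.}
\]
\end{thm}

\begin{thm}\label{neg}
Let $\phi$ be a gauge and let $(\rho_k)_k$ be a rate such that
\begin{equation}\label{div}
\sum_{k\geq1}\frac{\rho_k^2}{k\,\phi(k)}=\infty .
\end{equation}
There exist an i.i.d.\ sequence $(\xi_k)_{k\in\mathbb Z}$ and a stationary process $X_k=h(\dots,\xi_{k-1},\xi_k)$ such that, with $\F_k=\sigma(\xi_j:j\leq k)$:
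\begin{enumerate}
\item The $X_k$ are pairwise independent, and $\PP[X_k=1]=\PP[X_k=-1]=1/2$.
\item $|E_0X_k|\leq\rho_k$, $\PP$-a.s., for every $k\geq1$.
\item For every $\theta\in[0,2\pi)$,
\[
\limsup_n\frac{|S_n(\theta)|}{\sqrt{n\phi(n)}}=\limsup_n\frac{|E_0S_n(\theta)|}{\sqrt{n\phi(n)}}=\infty,\qquad\PP\mbox{-a.s.}
\]
\end{enumerate}
\end{thm}

This process is regular by Kolmogorov's zero--one law, and its spectral density is identically $1$. It therefore satisfies the central limit theorem of \cite{PW} and the quenched invariance principle for averaged frequencies of \cite{B}.

We now specialize the two theorems. The first consequence is the exact order of growth in the class of all stationary processes.

\begin{cor}\label{growth}
Let $\phi$ be a gauge.
\begin{enumerate}
\item[(a)] If $\sum_n1/(n\phi(n))<\infty$, every stationary process in $L^2$ satisfies $|S_n(\theta)|^2=o(n\phi(n))$, $\PP$-a.s., for almost every $\theta$.
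\item[(b)] If $\sum_n1/(n\phi(n))=\infty$, there is a regular sequence of pairwise independent signs such that $\limsup_n|S_n(\theta)|^2/(n\phi(n))=\infty$, $\PP$-a.s., for every $\theta$.
\end{enumerate}
\end{cor}

{\bf Proof:} Part (a) is well known. We have $\sum_{k\geq1}|X_k|^2/(k\phi(k))<\infty$ a.s., so the series $\sum_{k\geq1}X_ke^{ik\theta}/\sqrt{k\phi(k)}$ converges $\bP$-a.s.\ by Theorem \ref{ch}, and Kronecker's lemma applies. Part (b) is Theorem \ref{neg} with $\rho_k=1$.\qed

Thus the periodogram at a typical frequency is always $o(\log n\,(\log\log n)^{1+\epsilon})$ for $\epsilon>0$, but it need not be $O(\log n\,\log\log n)$.

\begin{cor}[Law of the iterated logarithm]\label{lil}\leavevmode
\begin{enumerate}
\item[(a)] If $\sum_{k\geq3}\|E_0X_k\|^2/(k\log\log k)<\infty$ then, for almost every $\theta$,
\[
\limsup_n\frac{|S_n(\theta)|^2}{n\log\log n}=\sigma^2(\theta),\qquad\PP\mbox{-a.s.}
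\]
\item[(b)] For every rate with $\sum_{k\geq3}\rho_k^2/(k\log\log k)=\infty$ there is a bounded regular process with $\|E_0X_k\|\leq\rho_k$ for which this upper limit is a.s.\ infinite at every $\theta$.
\end{enumerate}
\end{cor}

{\bf Proof:} Take $\phi(n)=\log\log n$. Part (b) is Theorem \ref{neg}. By Theorem \ref{pos}, it suffices to prove (a) for $M_n(\theta)$.

For all but countably many $\theta$, no $e^{ik\theta}$ with $k\neq0$ is an eigenvalue of $T$. The map $(u,\omega)\mapsto(u+\theta,T\omega)$ is then ergodic for $\lambda\times\PP$. Under this measure, the variables $\re(e^{i(u+k\theta)}T^kD(\theta))$ are stationary ergodic martingale differences of variance $\sigma^2(\theta)/2$. By Theorem \ref{stout} and Fubini's theorem, $\PP$-a.s.,
\[
\limsup_n\frac{\re(e^{iu}M_n(\theta))}{\sqrt{n\log\log n}}=\sigma(\theta)
\]
for a dense set of $u$. Using finer and finer finite subsets of these directions, we obtain the same upper limit for $|M_n(\theta)|$.\qed

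\begin{cor}[Quenched convergence without centering]\label{que}\leavevmode
\begin{enumerate}
\item[(a)] If (\ref{wu}) holds then, for almost every $\theta$, both $U_n(\theta)$ and $W_n(\theta)$ converge in the quenched sense to $\sigma(\theta)B$.
\item[(b)] For every rate with $\sum_k\rho_k^2/k=\infty$ there is a bounded regular process with $\|E_0X_k\|\leq\rho_k$ such that, for almost every $\theta$ and $\PP$-a.e.\ $\omega$, the sequence $S_n(\theta)/\sqrt n$ is not tight under $\PP_\omega$.
\end{enumerate}
\end{cor}

{\bf Proof:} Take $\phi=1$. In (a), Theorem \ref{pos} shows that for almost every $\theta$ and all $t>0$,
\[
\frac1{\sqrt n}\max_{k\leq nt}\bigl(|S_k(\theta)-M_k(\theta)|+|E_0S_k(\theta)|\bigr)\to0 .
\]
This holds $\PP$-a.s., hence $\PP_\omega$-a.s.\ for a.e.\ $\omega$, and Theorem \ref{mar} gives the conclusion.

In (b), take the process of Theorem \ref{neg}. Under $\PP_\omega$, the variables $E_0S_n(\theta)/\sqrt n$ are constants, and they form an unbounded sequence. On the other hand $(S_n(\theta)-E_0S_n(\theta))/\sqrt n$ is tight by Theorem \ref{bp}.\qed

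\begin{remark}
Corollary \ref{que} answers the questions of \cite{B} recalled in the introduction. There is no counterexample with $0\leq\beta\leq1$, and the statement without centering breaks down at every rate that violates (\ref{wu}). Here and in Corollary \ref{lil}, optimality refers to the class of all processes obeying a given rate. We do not claim that the conditions are necessary for an individual process, and we make no claim about the centered paths $W_n(\theta)$ when (\ref{wu}) fails.
\end{remark}

\begin{remark}
Both conclusions of Theorem \ref{pos} fail for the process of Theorem \ref{neg}. For the first one, fix a typical pair $(\theta,\omega)$. The sequence $(S_n(\theta)-E_0S_n(\theta)-M_n(\theta))/\sqrt n$ is tight under $\PP_\omega$, by Theorems \ref{bp} and \ref{mar}. Hence $|S_n(\theta)-M_n(\theta)|/\sqrt{n\phi(n)}$ tends to infinity in $\PP_\omega$-probability along a subsequence.
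\end{remark}

Our last result shows that the extremal growth is not confined to special systems. It involves no filtration.

\begin{thm}\label{gen}
Assume that $\PP$ has no atoms, let $2\leq p\leq\infty$, and let $\phi$ be a gauge with $\sum_n1/(n\phi(n))=\infty$. The set of real $Y\in L^p_\PP$ such that
\[
\limsup_n\frac{|S_n(Y,\theta)|^2}{n\phi(n)}=\infty,\qquad\bP\mbox{-a.s.},
\]
contains a dense $G_\delta$ subset of the real space $L^p_\PP$.
\end{thm}

\section{The finite case}\label{fin}

In this section we prove Proposition \ref{model}. We first construct covariance matrices, and pass to bounded vectors at the end.

A \emph{kernel} of length $N$ is a Hermitian positive semidefinite matrix $\Gamma=(\Gamma_{jk})_{j,k\in[N]}$ with $\Gamma_{jj}=1$ for all $j$. For $I\subset[N]$ put
\[
v_\Gamma(I,\theta)=\sum_{j,k\in I}\Gamma_{jk}e^{i(j-k)\theta}.
\]
This is the variance of $\sum_{j\in I}g_je^{ij\theta}$ when $g$ is a centered vector with $Eg_j\overline{g_k}=\Gamma_{jk}$. Its integral over $\theta$ is the cardinality of $I$. We call $\Gamma$ \emph{flat} if $v_\Gamma([N],\theta)=N$ for every $\theta$. If $n$ divides $N$ and $t\in[N]$, let $I_n(t)$ be the block $\{qn,\dots,(q+1)n-1\}$ that contains $t$.

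\begin{dfn}
A \emph{scheme} of length $N$ consists of a flat kernel $\Gamma$ of length $N$ and a finite list of pairs $(n_p,\Lambda_p)$, with repetitions allowed, where $n_p$ divides $N$ and $\Lambda_p>0$. We call $n_p$ a \emph{scale} and $\Lambda_p$ a \emph{level}. A point $(t,\theta)\in[N]\times[0,2\pi)$ is \emph{large} if
\[
v_\Gamma(I_{n_p}(t),\theta)\geq\Lambda_pn_p\quad\mbox{for some }p .
\]
The \emph{mass} $\mu$ of the scheme is the measure of the set of large points, for the product of the uniform law on $[N]$ and $\lambda$. Its \emph{weight} is $w=\sum_p1/\Lambda_p$.
\end{dfn}

Markov's inequality gives $\mu\leq w$. We want schemes with about $\log N$ pairs for which $\mu$ is comparable to $w$.

Given kernels $\Gamma,\Gamma'$ of lengths $N,N'$ and an angle $\alpha$, define a kernel of length $NN'$ by
\[
(\Gamma\otimes_\alpha\Gamma')_{j+Nj',\,k+Nk'}=\Gamma_{jk}\,\Gamma'_{j'k'}\,e^{i(j'-k')\alpha}.
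\]
It is positive semidefinite, being a Kronecker product of two such matrices. For $I\subset[N]$ and $I'\subset[N']$,
\begin{equation}\label{fact}
v_{\Gamma\otimes_\alpha\Gamma'}(I+NI',\theta)=v_\Gamma(I,\theta)\;v_{\Gamma'}(I',N\theta+\alpha).
\end{equation}

\begin{lemma}[Product]\label{prod}
Consider two schemes with lengths $N,N'$, masses $\mu,\mu'$ and pairs $(n_p,\Lambda_p)$, $(n'_q,\Lambda'_q)$. There is a scheme of length $NN'$ whose pairs are the $(n_p,\Lambda_p)$ and the $(Nn'_q,\Lambda'_q)$, and whose mass is at least $1-(1-\mu)(1-\mu')$. Its weight is the sum of the two weights.
\end{lemma}

{\bf Proof:} Use the kernel $\Gamma\otimes_\alpha\Gamma'$, which is flat by (\ref{fact}). Let $t\in[N]$ and $t'\in[N']$.

The block of length $n_p$ containing $t+Nt'$ is $I_{n_p}(t)+Nt'$. Since $\Gamma'$ has unit diagonal, its variance at $\theta$ is $v_\Gamma(I_{n_p}(t),\theta)$. The block of length $Nn'_q$ containing $t+Nt'$ is $[N]+NI_{n'_q}(t')$. Since $\Gamma$ is flat, its variance at $\theta$ is $Nv_{\Gamma'}(I_{n'_q}(t'),N\theta+\alpha)$.

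Hence $(t+Nt',\theta)$ is large if and only if $(t,\theta)$ is large for the first scheme or $(t',N\theta+\alpha)$ is large for the second. If $t,t',\theta,\alpha$ are independent and uniform, these two events are independent and have probabilities $\mu$ and $\mu'$. The average of the mass over $\alpha$ is thus $1-(1-\mu)(1-\mu')$, and some $\alpha$ achieves at least this value.\qed

Products add new scales without adding variance, but the large points start to overlap once the mass is of order one. The next operation makes room for more of them.

\begin{lemma}[Amplification]\label{amp}
Consider a scheme with length $N$, mass $\mu$ and pairs $(n_p,\Lambda_p)$. Let $0<\delta<1$ be such that $b=4/\delta^2$ is an integer. There is a scheme with length $4bN$, pairs $(bn_p,\,4(1-\delta)\Lambda_p)$ and mass at least $(1-\delta)\mu/4$.
\end{lemma}

{\bf Proof:} For $d\in[4]$ let $A_d=[d\pi/2,(d+1)\pi/2)$, and define a kernel of length $b$ by
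\[
Q^d_{jk}=4\int_{A_d}e^{-i(j-k)x}\,d\lambda(x).
\]
If $F_b(x)=b^{-1}|\sum_{j<b}e^{ijx}|^2$ is the Fej\'er kernel, then
\[
v_{Q^d}([b],\theta)=4b\int_{A_d}F_b(\theta-x)\,d\lambda(x),\qquad\mbox{so that}\qquad\sum_{d\in[4]}v_{Q^d}([b],\theta)=4b .
\]
Let $A'_d$ be the arc obtained by removing an arc of length $\pi\delta/4$ from each end of $A_d$. Then $\lambda(A_d')=(1-\delta)/4$. Since $F_b(x)\leq\pi^2/(bx^2)$ for $|x|\leq\pi$, the integral of $F_b$ over $\pi\delta/4\leq|x|\leq\pi$ with respect to $\lambda$ is at most $4/(b\delta)=\delta$. Therefore
\begin{equation}\label{fej}
v_{Q^d}([b],\theta)\geq4(1-\delta)b\qquad\mbox{for }\theta\in A'_d .
\end{equation}

Let $\Gamma$ be the given kernel, and consider the block diagonal kernel of length $4bN$ whose diagonal blocks are $Q^d\otimes_\alpha\Gamma$, $d\in[4]$. By (\ref{fact}) and the flatness of $\Gamma$, the variance of the whole index set at $\theta$ is $\sum_dv_{Q^d}([b],\theta)N=4bN$. The new kernel is thus flat.

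Write an index as $j+bt+bNd$, with $j\in[b]$, $t\in[N]$ and $d\in[4]$. The block of length $bn_p$ containing it has variance
\[
v_{Q^d}([b],\theta)\;v_\Gamma(I_{n_p}(t),b\theta+\alpha).
\]
By (\ref{fej}), the point $(j+bt+bNd,\theta)$ is large for the new scheme whenever $\theta\in A'_d$ and $(t,b\theta+\alpha)$ is large for the old one. The average of the mass over $\alpha$ is therefore at least $(1-\delta)\mu/4$, and we choose $\alpha$ accordingly.\qed

Amplification reduces the ratio $\mu/w$ at most by the factor $(1-\delta)^2$, and adds only $\log_2(16/\delta^2)$ to $\log_2N$. We can afford a very small $\delta$ if we amplify only once for a long stretch of scales.

\begin{lemma}\label{rec}
For every $k\geq0$ there is a scheme $\G_k$ with $2^k$ pairs and length at most $2^{10\cdot2^k}$, whose levels are all equal to a number in $[4^k/2,4^k]$. Its weight $w_k$ and its mass $\mu_k$ satisfy
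\[
2^{-k}\leq w_k\leq1,\qquad\mu_k\geq w_k/32 .
\]
\end{lemma}

{\bf Proof:} Let $\G_0$ have length $1$ and the single pair $(1,1)$, so that $\mu_0=w_0=1$. To obtain $\G_{k+1}$, take the product of $\G_k$ with itself and amplify it with $\delta_k=2^{-k-2}$.

The number of pairs doubles at each step. The common level of $\G_k$ is $4^k\prod_{j<k}(1-\delta_j)$, which lies in $[4^k/2,4^k]$ because $\sum_j\delta_j=1/2$. Hence $2^{-k}\leq w_k\leq\min\{1,2^{1-k}\}$.

The binary logarithm $m_k$ of the length satisfies $m_0=0$ and $m_{k+1}=2m_k+2k+8$. Thus $m_k=10\cdot2^k-2k-10$.

Finally, Lemmas \ref{prod} and \ref{amp} give
\[
\frac{\mu_{k+1}}{w_{k+1}}\geq(1-\delta_k)^2\Bigl(1-\frac{\mu_k}2\Bigr)\frac{\mu_k}{w_k}.
\]
We have $\prod_k(1-\delta_k)^2\geq1/4$. Since $\mu_k\leq w_k$, we also have
\[
\prod_k\Bigl(1-\frac{\mu_k}2\Bigr)\geq\frac14\prod_{k\geq2}(1-2^{-k})\geq\frac18 .
\]
This proves the lower bound on $\mu_k$.\qed

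We next let the level depend on the scale. Recall the notation (\ref{Lj}).

\begin{lemma}\label{var}
For every gauge $\psi$ and every $J\geq0$ there is a scheme of length at most $L_J$ such that $\Lambda_p\geq\psi(n_p)$ for all $p$, and
\[
\mu\geq\frac w{64},\qquad w\geq\min\{1,\Sigma(\psi,J)/8\}-\psi(1)^{-1/2}.
\]
\end{lemma}

{\bf Proof:} Call $j\in\{0,\dots,J\}$ admissible if $2\psi(L_j)\leq4^j$. The other indices contribute to $\Sigma(\psi,J)$ at most
\begin{equation}\label{lost}
\sum_{j\geq0}\min\Bigl\{2^{1-j},\frac{2^j}{\psi(1)}\Bigr\}\leq6\,\psi(1)^{-1/2},
\end{equation}
as one sees by splitting the sum at $4^j=2\psi(1)$.

For an admissible $j$, let $k$ be the least integer with $4^k\geq2\psi(L_j)$. Then $k\leq j$ and $4^k<8\psi(L_j)$. Attach to $j$ a group of $2^{j-k}$ copies of $\G_k$. The levels in this group are at least $\psi(L_j)$. The product of its lengths is at most $2^{10\cdot2^j}$, and its total weight is at least $2^{j-2k}\geq2^j/(8\psi(L_j))$.

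Start from the scheme of length $1$ with no pairs. Using Lemma \ref{prod}, multiply it on the right by all these copies, one at a time and in increasing order of $j$. Stop as soon as the weight is at least $1$, or when no copies are left. While the group of $j$ is being used, the length does not exceed $2^{10(2^{j+1}-1)}\leq L_j$. The scales coming from that group are thus at most $L_j$, and so $\Lambda_p\geq\psi(n_p)$.

The lower bound on $w$ follows from the stopping rule and (\ref{lost}). Each factor has weight at most $1$, so $w\leq2$. Lemmas \ref{prod} and \ref{rec} then give $\mu\geq1-e^{-w/32}\geq w/64$.\qed

{\bf Proof of Proposition \ref{model}:} Take the scheme of Lemma \ref{var}, with kernel $\Gamma$ and length $N$. We may assume that $w>0$, since otherwise $y=0$ works. Throughout the proof $(t,\theta)$ is uniform on $[N]\times[0,2\pi)$, unless $\theta$ is explicitly fixed.

\textit{A bounded vector.} Let $g$ be a centered, circularly symmetric complex Gaussian vector with covariance $\Gamma$. The variable $|\sum_{j\in I}g_je^{ij\theta}|^2$ is exponential with mean $v_\Gamma(I,\theta)$. Hence, with probability at least $\mu/e$ in $(t,\theta,g)$,
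\[
\Bigl|\sum_{j\in I_{n_p}(t)}g_je^{ij\theta}\Bigr|\geq\sqrt{\Lambda_pn_p}\quad\mbox{for some }p .
\]
Let $g'_j=g_j\mathbf 1_{[|g_j|>4]}$, so that $E|g'_j|^2=17e^{-16}$. By Parseval's identity and Markov's inequality, the probability that
\[
\Bigl|\sum_{j\in I_{n_p}(t)}g'_je^{ij\theta}\Bigr|\geq\frac12\sqrt{\Lambda_pn_p}\quad\mbox{for some }p
\]
is at most $\sum_p68e^{-16}/\Lambda_p=68e^{-16}w$. Since $1/(64e)-68e^{-16}>1/200$, there is a realization $z$ of $g-g'$ such that
\begin{equation}\label{zbig}
\Bigl|\sum_{j\in I_{n_p}(t)}z_je^{ij\theta}\Bigr|\geq\frac12\sqrt{n_p\psi(n_p)}\quad\mbox{for some }p
\end{equation}
on a set of points $(t,\theta)$ of measure at least $w/200$. Note that $|z_j|\leq4$.

\textit{Sums starting at $t$.} Split the sum in (\ref{zbig}) into the parts $j\geq t$ and $j<t$. One of them has modulus at least $\frac14\sqrt{n_p\psi(n_p)}$. The second part has the same modulus as a sum starting at the index $N-t$ for the reversed vector $(\overline{z_{N-1-j}})_{j\in[N]}$. Replacing $z$ by this vector if necessary, and using that $\psi$ is nondecreasing, we find that
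\begin{equation}\label{forw}
\Bigl|\sum_{k<n}z_{t+k}e^{ik\theta}\Bigr|\geq\frac14\sqrt{n\psi(n)}\quad\mbox{for some }1\leq n\leq N-t
\end{equation}
on a set of points $(t,\theta)$ of measure at least $w/400$.

\textit{Real values and a fixed frequency.} Let $\alpha$ and $\chi$ be independent and uniform on $[0,2\pi)$, and put
\[
y_j=\tfrac14\re\bigl(z_je^{i(j\alpha+\chi)}\bigr).
\]
Then $|y_j|\leq1$, and adding $\pi$ to $\chi$ changes $y$ into $-y$. Averaging first over $\chi$ and then over $\alpha$ shows that $Ey_jy_k=0$ for $j\neq k$.

Now fix $\theta$. With probability at least $w/400$, (\ref{forw}) holds at the point $(t,\theta+\alpha)$ for some $n$ depending only on $(t,\alpha)$. For this $n$,
\[
u(\chi):=\sum_{k<n}y_{t+k}e^{ik\theta}=\tfrac18\bigl(ae^{i\chi}+a'e^{-i\chi}\bigr),
\]
where $a$ and $a'$ do not depend on $\chi$, and $|a|\geq\frac14\sqrt{n\psi(n)}$. Since $u(\chi)-iu(\chi+\pi/2)=ae^{i\chi}/4$, we have $|u(\chi)|\geq|a|/8$ with conditional probability at least $1/2$. The event in the statement thus has probability at least $w/800$.\qed

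\section{Proof of Theorem \ref{pos}}\label{prpos}

The assertion about $E_0S_n(\theta)$ follows from the argument used for Corollary \ref{growth}(a), with $E_0X_k$ in place of $X_k$ (compare \cite{BP}). By Fubini's theorem, it remains to prove that $R_n(X_0)=o(\sqrt{n\phi(n)})$, $\bP$-a.s.

For $j\geq0$ let $\ell_j=2^{2^j}$ and $Z_j=E_{-\ell_j}X_0$. The sequence $\|E_0X_k\|^2/\phi(k)$ is nonincreasing, and $\sum_{\ell_{j-1}<k\leq\ell_j}1/k\geq2^j/C$. Hence (\ref{test}) implies
\begin{equation}\label{cond}
\sum_{j\geq0}\frac{2^j\|Z_j\|^2}{\phi(\ell_j)}<\infty .
\end{equation}
Put $Y_0=X_0-Z_0$ and $Y_q=Z_{q-1}-Z_q$ for $q\geq1$. Then $E_{-\ell_q}Y_q=0$, $\|Y_q\|\leq\|Z_{q-1}\|$ for $q\geq1$, and $X_0=Y_0+\dots+Y_j+Z_j$. For $\ell_j\leq n<\ell_{j+1}$ we obtain
\begin{equation}\label{split}
\frac{|R_n(X_0)|}{\sqrt{n\phi(n)}}\leq\sum_{q\geq0}\mathbf 1_{[n\geq\ell_q]}\frac{|R_n(Y_q)|}{\sqrt{n\phi(\ell_q)}}+\frac{|R_n(Z_j)|}{\sqrt{n\phi(\ell_j)}} .
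\end{equation}

By Lemma \ref{mem}, each term of the series in (\ref{split}) tends to zero $\bP$-a.s. By the same lemma and (\ref{cond}),
\[
\bE\sup_{n\geq\ell_q}\frac{|R_n(Y_q)|}{\sqrt{n\phi(\ell_q)}}\leq\frac{C\|Z_{q-1}\|}{\sqrt{\phi(\ell_{q-1})}}=O(2^{-q/2}).
\]
These suprema are therefore summable $\bP$-a.s., and the series in (\ref{split}) tends to zero by dominated convergence.

For the last term of (\ref{split}), Lemma \ref{max} gives
\[
\bE\sum_{j\geq0}\ \sum_{2^j\leq m<2^{j+1}}\frac{\max_{n\leq2^{m+1}}|R_n(Z_j)|^2}{2^m\,\phi(\ell_j)}\leq C\sum_{j\geq0}\frac{2^j\|Z_j\|^2}{\phi(\ell_j)}<\infty ,
\]
so this term also tends to zero $\bP$-a.s.\qed

\section{Proof of Theorems \ref{neg} and \ref{gen}}\label{prneg}

Given a gauge $\phi$ and a random variable $Y$, write
\[
Y^*(\theta)=\sup_{n\geq1}\frac{|S_n(Y,\theta)|}{\sqrt{n\phi(n)}} .
\]
This supremum is infinite exactly when the corresponding upper limit is.

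\begin{lemma}\label{zo}
For every $\theta$, the event $[Y^*(\theta)=\infty]$ has probability $0$ or $1$.
\end{lemma}

{\bf Proof:} We have $T|S_n(Y,\theta)|=|S_{n+1}(Y,\theta)-Y|$, and $n\phi(n)$ is increasing. The event is thus contained in its preimage under $T$, and $T$ is ergodic.\qed

{\bf Proof of Theorem \ref{neg}:} Replacing the rate by a smaller one that still satisfies (\ref{div}), we may assume that $\rho_k\leq1$ and $\rho_k\to0$. The process will be built from independent layers.

\textit{Step 1: one layer.} Let $y$ be the vector of Proposition \ref{model} for some $(\psi,J)$, and let $N$ be its length. Take independent variables $\eta_m$ and $y^m$, $m\in\mathbb Z$, where $\eta_m\in\{0,1\}$ has mean $1/N$ and $y^m$ is a copy of $y$. Call $m$ \emph{active} if $\eta_m=1$ and $\eta_{m'}=0$ for $m-N<m'<m$. This has probability at least $1/(eN)$, and two active sites are at distance at least $N$. Define the stationary process
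\[
Y_k=\sum_{t\in[N]}\mathbf 1_{[k-N-t\ \mathrm{is\ active}]}\;y^{k-N-t}_t .
\]
In words, each active site writes its vector after a delay of $N$ steps.

At most one term of this sum is nonzero, so $|Y_k|\leq1$. By the first property of $y$, the $Y_k$ are centered and orthogonal. Moreover, $Y_k$ depends only on the $(\eta_m,y^m)$ with $k-3N<m\leq k-N$. For the filtration generated by these variables we therefore have
\begin{equation}\label{pred}
E_0Y_k=Y_k\quad(k\leq N),\qquad E_0Y_k=0\quad(k\geq3N).
\end{equation}

If $t\in[N]$ and $-N-t$ is active, then $Y_k=y^{-N-t}_{t+k}$ for $0\leq k<N-t$. These $N$ events are disjoint and independent of the vectors $y^m$. Hence, for every $\theta$,
\begin{equation}\label{layer}
\PP\Bigl[|S_n(Y_0,\theta)|\geq\tfrac1{32}\sqrt{n\psi(n)}\mbox{ for some }1\leq n\leq N\Bigr]\geq\frac{\min\{1,\Sigma(\psi,J)/8\}-\psi(1)^{-1/2}}{800\,e}.
\end{equation}

\textit{Step 2: the parameters.} Put $r_j=\rho_{L_{j+1}}$. The terms of (\ref{div}) with $L_{j+1}\leq k<L_{j+2}$ add up to at most $C2^jr_j^2/\phi(L_j)$, so $\sum_j2^jr_j^2/\phi(L_j)=\infty$.

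In what follows $q$ ranges over the positive integers with $2^{-q}\leq r_0$. Let
\[
J_q=\max\{j:r_j\geq2^{-q}\},\qquad x_q=4^{-q}\,\Sigma(\phi,J_q).
\]
Exchanging the order of summation,
\[
\sum_qx_q=\sum_{j\geq0}\frac{2^j}{\phi(L_j)}\sum_{q:\,2^{-q}\leq r_j}4^{-q}\geq\frac14\sum_{j\geq0}\frac{2^jr_j^2}{\phi(L_j)}=\infty .
\]
We can thus choose $K_q\geq1$, tending to infinity, so that $\sum_q\min\{1,x_q/(8K_q)\}=\infty$.

Let $\psi_q=K_q4^q\phi$, and let $Y^{(q)}$ be independent layers built from $(\psi_q,J_q)$, with lengths $N_q\leq L_{J_q}$. Denote by $\mathcal B_q(\theta)$ the event in (\ref{layer}) for the $q$th layer. Since $\Sigma(\psi_q,J_q)=x_q/K_q$ and $\psi_q(1)^{-1/2}\leq2^{-q}$,
\begin{equation}\label{bc}
\sum_q\PP\,\mathcal B_q(\theta)=\infty\qquad\mbox{for every }\theta .
\end{equation}

\textit{Step 3: the process.} Let $V_k=\sum_q2^{-q-1}Y_k^{(q)}$. These variables are centered, orthogonal, and bounded by $1/2$. Let $(\tau_k)_k$ be i.i.d., uniform on $[-1,1]$, and independent of the layers. Define
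\[
X_k=1\ \mbox{ if }\tau_k\leq V_k,\qquad X_k=-1\ \mbox{ otherwise}.
\]
The innovation $\xi_k$ consists of $\tau_k$ and of the variables $(\eta_k,y^k)$ of all the layers, and $T$ is the shift.

Given the layers, the $X_k$ are independent with means $V_k$. They are therefore centered and orthogonal, which for signs is property 1.

Let $k\geq1$, so that $E_0X_k=E_0V_k$. By (\ref{pred}), the $q$th layer contributes to $E_0V_k$ only if $k<3N_q\leq L_{J_q+1}$, and in that case $\rho_k\geq r_{J_q}\geq2^{-q}$. Thus
\[
|E_0X_k|\leq\sum_{q:\,2^{-q}\leq\rho_k}2^{-q-1}\leq\rho_k ,
\]
which is property 2.

\textit{Step 4: property 3 for $V$.} Fix $\theta$. By (\ref{bc}) and independence, almost surely infinitely many of the events $\mathcal B_q(\theta)$ occur. On $\mathcal B_q(\theta)$, let $n_q\leq N_q$ be the least $n$ that satisfies the inequality defining this event.

Let $\mathcal L_n$ denote either the operator $S_n(\cdot,\theta)$ or the operator $E_0S_n(\cdot,\theta)$. In both cases, by (\ref{pred}),
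\begin{equation}\label{one}
\bigl|\mathcal L_{n_q}\bigl(2^{-q-1}Y_0^{(q)}\bigr)\bigr|\geq\tfrac1{64}\sqrt{K_q\,n_q\,\phi(n_q)}\qquad\mbox{on }\mathcal B_q(\theta).
\end{equation}

To see that the other layers do not cancel this contribution, take independent fair signs $\varepsilon_q$, independent of everything else, and multiply all the vectors $y^m$ of the $q$th layer by $\varepsilon_q$. This preserves the joint law of the innovations. It does not change $\mathcal B_q(\theta)$ or $n_q$, and it turns $\mathcal L_n(V_0)$ into
\[
\sum_{q'}\varepsilon_{q'}\,\mathcal L_n\bigl(2^{-q'-1}Y^{(q')}_0\bigr).
\]
Condition on the innovations, and let $q$ be such that $\mathcal B_q(\theta)$ occurs. Whatever the other signs are, at least one value of $\varepsilon_q$ makes the modulus of this sum at $n=n_q$ at least as large as the left side of (\ref{one}). By Fatou's lemma, this happens for infinitely many $q$ with probability at least $1/2$. Since $K_q\to\infty$,
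\[
\PP\Bigl[\limsup_n\frac{|\mathcal L_n(V_0)|}{\sqrt{n\phi(n)}}=\infty\Bigr]\geq\frac12 .
\]

For $\mathcal L_n=S_n$, this probability is $1$ by Lemma \ref{zo}. For $\mathcal L_n=E_0S_n$, (\ref{pred}) gives $|\mathcal L_n(Y_0^{(q)})|\leq3N_q$ for all $n$. The event is then a tail event of the sequence of layers, and again its probability is $1$.

\textit{Step 5: from $V$ to $X$.} The difference $E_0S_n(X_0,\theta)-E_0S_n(V_0,\theta)=X_0-V_0$ is bounded, which settles the second upper limit in property 3.

For the first one, use Step 4 to choose integers $m_l$, measurable with respect to the layers, such that $|S_{m_l}(V_0,\theta)|\geq l^2\sqrt{m_l\phi(m_l)}$. Given the layers, $S_{m_l}(X_0-V_0,\theta)$ is centered with variance at most $m_l$. Its modulus thus exceeds $l\sqrt{m_l}$ with probability at most $l^{-2}$, and the Borel--Cantelli lemma completes the proof.\qed

{\bf Proof of Theorem \ref{gen}:} Let $c=10^{-4}$. For $K\in\mathbb N^*$, let $\mathcal O_K$ be the set of real $Y\in L^p_\PP$ such that
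\[
\lambda\bigl\{\theta:\PP[Y^*(\theta)>K]>c\bigr\}>1-\frac1K .
\]
If $Y$ belongs to every $\mathcal O_K$, then almost every $\theta$ satisfies $\PP[Y^*(\theta)>K]>c$ for infinitely many $K$. For such $\theta$ we have $\PP[Y^*(\theta)=\infty]\geq c$, and this probability is $1$ by Lemma \ref{zo}. By Baire's theorem, it suffices to show that each $\mathcal O_K$ is open and dense.

If $Y_l\to Y$ almost surely, then $\liminf_lY_l^*(\theta)\geq Y^*(\theta)$ almost surely. Two applications of Fatou's lemma, along an almost surely convergent subsequence, show that the complement of $\mathcal O_K$ is closed.

To prove density, fix $Y$, an integer $m>K/c$ and $\epsilon>0$. Choose $\Lambda\geq4$ with $\epsilon\sqrt\Lambda/32>2K$. As in Step 2 above, $\Sigma(\Lambda\phi,J)\to\infty$ as $J\to\infty$. Proposition \ref{model} with $\psi=\Lambda\phi$ and $J$ large then gives a vector $y$, of some length $N$, for which the probability in property 2 is at least $1/1600$.

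By Theorem \ref{rok}, there is a set $A$ such that $A,TA,\dots,T^{N-1}A$ are disjoint and $N\,\PP A\geq1/2$. Since $\PP$ has no atoms, we can realize $y$ as a random vector on $A$ with the normalized measure. Define $V(T^t\omega)=y_t(\omega)$ for $\omega\in A$ and $t\in[N]$, and $V=0$ elsewhere. Then $|V|\leq1$ and, for every $\theta$,
\[
\PP[\epsilon V^*(\theta)>2K]\geq\frac1{3200}\geq3c .
\]

On this event, the triangle inequality shows that $(Y+l\epsilon V)^*(\theta)\leq K$ for at most one $l\in\{1,\dots,m\}$. Call $l$ bad for $\theta$ if $\PP[(Y+l\epsilon V)^*(\theta)>K]\leq c$. For the bad values of $l$, the events
\[
[\epsilon V^*(\theta)>2K]\cap[(Y+l\epsilon V)^*(\theta)\leq K]
\]
are disjoint and have probability at least $2c$. Each $\theta$ thus has at most $1/c$ bad values. It follows that some $l$ is bad only on a set of frequencies of measure at most $1/(cm)<1/K$. For this $l$ we have $Y+l\epsilon V\in\mathcal O_K$. Since $|l\epsilon V|\leq m\epsilon$ and $\epsilon$ is arbitrary, $\mathcal O_K$ is dense.\qed

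\appendix
\renewcommand{\thesection}{A}
\section*{Appendix}
\setcounter{lemma}{0}

We collect here the results quoted in the proofs, other than Theorem \ref{bp}.

\begin{thmapp}[Carleson \cite{Ca}, Hunt \cite{Hu}]\label{ch}
If $\sum_{k\geq0}|c_k|^2<\infty$, then $\sum_kc_ke^{ik\theta}$ converges for almost every $\theta$, and
\[
\int\sup_n\Bigl|\sum_{k<n}c_ke^{ik\theta}\Bigr|^2d\lambda(\theta)\leq C\sum_{k\geq0}|c_k|^2 .
\]
\end{thmapp}

\begin{thmapp}[\cite{B}, Theorem 5]\label{mar}
In the setting of Section \ref{set}, assume that $e^{2i\theta}$ is not an eigenvalue of $T$, and let $D\in L^2_\PP(\F_0)$ satisfy $E_{-1}D=0$. Then the random functions
\[
t\mapsto n^{-1/2}\sum_{k<\lfloor nt\rfloor}e^{ik\theta}T^kD
\]
converge in the quenched sense to $\|D\|B$.
\end{thmapp}

\begin{thmapp}[Stout \cite{So}]\label{stout}
If $(d_k)_k$ is a stationary ergodic sequence of real martingale differences with variance $s^2<\infty$, then almost surely
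\[
\limsup_n\frac{d_0+\dots+d_{n-1}}{\sqrt{2n\log\log n}}=s .
\]
\end{thmapp}

\begin{thmapp}[Rokhlin's lemma, see \cite{Ha}]\label{rok}
If $T$ is an invertible ergodic measure-preserving transformation of a nonatomic standard probability space, then for all $N\geq1$ and $\epsilon>0$ there is a set $A$ such that $A,TA,\dots,T^{N-1}A$ are disjoint and $N\,\PP A>1-\epsilon$.
\end{thmapp}

\end{document}
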